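# An H-theorem for photon Bose-Einstein condensation in lossy semiconductor cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of a lossy semiconductor cavity is a Bose-Einstein distribution corrected by a Knudsen number. We ask whether the cavity actually reaches this state. We prove that it does, from any initial condition and at any pump rate, if the Knudsen number of the ground mode is at most one at clamping. The band structure, the doping and the losses of the other modes are arbitrary. For undoped bands with equal masses, no condition is needed. For quantum wells with unequal masses, convergence can fail at large Knudsen number: we construct stable self-pulsing states dominated by the mode with the higher threshold. Finally, we derive the distribution from the multimode master equation and bound the fluctuations uniformly across threshold.

## I. Introduction

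Photons repeatedly absorbed and re-emitted by a pumped medium acquire its temperature and a chemical potential [1]. In a cavity, they can then condense. This was first observed with dyes [2], and is now documented in semiconductor microcavities and surface-emitting lasers [3–5].

Building on models of dyes and plasmons [6,7], Loirette-Pelous and Greffet formulated a common theory of condensation and lasing in semiconductors [8]. Each mode follows a generalized Bose-Einstein (BE) distribution involving a Knudsen number, the ratio of its loss rate to its absorption rate. The mode with the lowest clamping value of the quasi-Fermi levels splitting is selected, and condensation is the regime where all Knudsen numbers are small. Later work has developed a quantum kinetic theory [9] and described a gradual crossover between the two regimes [10]. For dyes, the coherent field amplitude has been argued to be metastable [11]; here we deal only with photon numbers. Three questions remain.

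First, the distribution and the selection rule describe a stationary solution, which need not attract all trajectories. Lyapunov functions are known for single-mode lasers [12]. Without spontaneous emission, the multimode equations are those of species competing for one nutrient in a chemostat. There, Hsu [13] and Wolkowicz and Lu [14] proved convergence under restrictions on the growth laws, and a recent counterexample shows that monotonicity alone is insufficient [15]. To our knowledge, no global result is available for multimode Fermi-Dirac gain.

Second, the Knudsen number measures the size of a correction. One would like a qualitative property that is guaranteed at finite Knudsen number and can be lost in a laser.

Third, the distribution neglects correlations between carriers and photons, and the fluctuation analysis of Ref. [8] is linearized and single-mode.

In Section II, we prove an H-theorem with an explicit Knudsen criterion. Our Lyapunov function is modelled on those of Refs. [13,14]. The new ingredient is a curvature bound, valid for every band structure, which lets a single function serve all modes and accommodate spontaneous emission exactly. In Section III, we examine weakly thermalized cavities. In Section IV, we turn to the master equation.

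## II. Relaxation of photons in a lossy semiconductor cavity

### A. Model of the gain medium and of the cavity

We use the homogeneously pumped model of Ref. [8], with general bands. Energies are in units of $k_BT$, and $\sigma(x)=1/(1+e^{-x})$. Electrons ($b=c$) and holes ($b=h$) have quasi-Fermi levels $\mu_b$, hole energies being counted downward. Their densities are

$$n_b=\int \mathcal D_b(E)\,\sigma(\mu_b-E)\,dE .$$

The densities of states $\mathcal D_b$ are arbitrary, provided $n_b$ is finite and diverges as $\mu_b\to\infty$. Neutrality fixes $n_c-n_h$. The minority density $n$ is then a smooth increasing function of the splitting $\mu=\mu_c+\mu_h$, and maps $\mathbb R$ onto $(0,\infty)$.

The cavity has finitely many modes, with energies $E_l\ge E_0$ and loss rates $\kappa_l>0$. Mode $l$ couples two states with $E_{c,l}+E_{h,l}=E_l$ and occupations $f_b=\sigma(\mu_b-E_{b,l})$. Its emission and absorption rates are

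$$R_l=g_lf_cf_h,\qquad A_l=g_l(1-f_c)(1-f_h),\qquad R_l/A_l=e^{\mu-E_l}. \tag{1}$$

The net gain is $G_l=R_l-A_l$ and the net flux into the mode is $J_l=R_l(N_l+1)-A_lN_l$. For an active medium of size $V$ pumped at a rate $P>0$,

$$\dot N_l=J_l-\kappa_lN_l,\qquad V\dot n=P-r(n)-\sum_lJ_l. \tag{2}$$

The smooth nondecreasing function $r$, with $r(0)=0$, collects all other recombination channels. It may vanish identically, so all $\beta$-factors are covered.

For an undoped parabolic quantum well with masses $m_c$, $m_h$ and reduced mass $m_r$,

$$f_b=\sigma\big(\ln(e^{\alpha_b\nu}-1)-\alpha_b\epsilon_l\big). \tag{3}$$

Here $\alpha_b=m_r/m_b$, $\epsilon_l=E_l-E_{gap}$ and $\nu=n/n_0$, with $n_0=m_rk_BT/\pi\hbar^2$.

### B. Steady state and linear stability

Setting $\dot N_l=0$ gives the generalized BE distribution [8],

$$N_l(\mu)=\frac{R_l}{\kappa_l-G_l}=\frac1{e^{E_l-\mu}(1+K_l)-1},\qquad K_l=\frac{\kappa_l}{A_l}. \tag{4}$$

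It diverges at the clamping value $\mu_{clp,l}$, where $G_l=\kappa_l$, that is,

$$\mu_{clp,l}=E_l+\ln[1+K_l(\mu_{clp,l})].$$

We assume that some mode can clamp, and write $\mu_{clp}=\min_l\mu_{clp,l}$. The function $r+\sum_l\kappa_lN_l(\mu)$ increases strictly from $0$ to $\infty$ on $(-\infty,\mu_{clp})$. Hence each $P$ gives a unique steady state, denoted by a star, with $\mu^*<\mu_{clp}$.

Let primes denote derivatives with respect to $\mu$, and define the positive quantities

$$\lambda_l=\kappa_l-G_l^*,\qquad B_l(N)=\partial_\mu J_l(\mu^*,N)=R_l'^*+G_l'^*N .$$

An eigenvalue $s$ of the linearized equations with $\mathrm{Re}\,s\ge0$ would satisfy

$$Vn's+r'+\sum_lB_l(N_l^*)\,\frac{s+\kappa_l}{s+\lambda_l}=0. \tag{5}$$

This is impossible, since every fraction has a positive real part. The steady state is thus linearly stable at all Knudsen numbers, and any failure of convergence must be nonlinear.

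### C. A curvature bound valid for any band structure

We drop the mode index. Let $\chi_b=dn_b/d\mu_b$. The derivatives of $\sigma$ obey $|\sigma''|\le\sigma'$, so $s_b=d\ln\chi_b/d\mu_b$ lies in $[-1,1]$. Neutrality gives $\theta_c\equiv\mu_c'=\chi_h/(\chi_c+\chi_h)$ and $\theta_h\equiv\mu_h'=1-\theta_c$. Therefore

$$\theta_c'=\theta_c\theta_h(s_h\theta_h-s_c\theta_c),\qquad|\theta_c'|\le\theta_c\theta_h. \tag{6}$$

With $W=\theta_c(1-f_c)+\theta_h(1-f_h)\in(0,1)$, Eq. (1) yields

$$R'=WR,\qquad A'=-(1-W)A,\qquad G'=WR+(1-W)A. \tag{7}$$

We now compare

$$W'=\theta_c'(f_h-f_c)-\sum_b\theta_b^2f_b(1-f_b)$$

with

$$W(1-W)=\theta_c\theta_h\big[f_h(1-f_c)+f_c(1-f_h)\big]+\sum_b\theta_b^2f_b(1-f_b).$$

The bracket is at least $|f_h-f_c|$, so Eq. (6) gives $|W'|\le W(1-W)$. Since $R''=(W^2+W')R$ and $A''=[(1-W)^2+W']A$, we obtain

$$|R''|\le R',\qquad |A''|\le -A'. \tag{8}$$

Bounds of this type are used for the logistic function in statistics [16]. Equation (8) shows that they survive both the product of two Fermi functions and the neutrality constraint.

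We draw two consequences. Define

$$\Delta=\mu-\mu^*,\qquad\varphi=1-e^{-\Delta},\qquad S=J(\mu,N)-J(\mu^*,N).$$

By Eq. (8), $|\partial_\mu^2J|\le\partial_\mu J$, so $Be^{-|\Delta|}\le\partial_\mu J\le Be^{|\Delta|}$. Integration gives $B(1-e^{-\Delta})\le S\le B(e^\Delta-1)$ for either sign of $\Delta$. Multiplying the upper bound by $e^{-\Delta}=1-\varphi$, we find

$$0\le S-B\varphi\le\varphi S. \tag{9}$$

The same argument gives Eq. (9) with $S$ and $B$ replaced by $G-G^*$ and $G'^*$.

Next, Eq. (7) expresses $G'$ as a weighted mean of $R$ and $A$. For a mode with $G_l^*\ge0$, this implies $G_l'^*\ge A_l^*$ and

$$c_l\equiv\frac{G_l^*}{G_l'^*}\le e^{\mu^*-E_l}-1. \tag{10}$$

Equations (8)–(10) remain valid when a mode couples to several transitions of the same energy, such as those involving light holes or higher subbands.

### D. H-theorem for a thermalized ground mode

Consider the condition

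$$K_0(\mu_{clp,0})\le1,\qquad\text{or equivalently}\qquad\kappa_0\le A_0(E_0+\ln2). \tag{11}$$

It says that a ground-mode photon is at least as likely to be reabsorbed as to escape. It implies $\mu^*<E_0+\ln2$ at every pump rate. By Eq. (10), $c_l\le1$ for all modes with $G_l^*\ge0$.

Let $y_l=N_l-N_l^*$. We look for a decreasing function of the form

$$H=V\int_{n^*}^n\varphi\,dn+\sum_l\int_{N_l^*}^{N_l}\psi_l(N)\,dN. \tag{12}$$

Using $P=r^*+\sum_lJ_l^*$, we have

$$\dot H=-\varphi\,(r-r^*)+\sum_lT_l,\qquad T_l=\psi_l\dot N_l-\varphi\,(J_l-J_l^*). \tag{13}$$

The first term is nonpositive. It remains to choose each $\psi_l$ so that $T_l\le0$.

*Modes with $G^*\ge0$.* Take $\psi=G^*y/B(N)$, which is smaller than $1$ because $c\le1$. Since $\dot N=S-\lambda y$ and $J-J^*=S+G^*y$, Eq. (9) gives

$$T=\psi\,(S-B\varphi)-\varphi S-\lambda y\psi\;\le\;-[1-\max(\psi,0)]\,\varphi S-\lambda y\psi. \tag{14}$$

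Both $\varphi S$ and $y\psi$ are nonnegative. Thus $T\le0$, with equality only if $\mu=\mu^*$.

*Modes with $G^*<0$.* Define $\hat\mu(N)$ by $J(\hat\mu,N)=J^*$. This equation has a unique solution. Indeed, $J$ increases with $\mu$, has a nonpositive limit at $-\infty$, and equals $R(E_l)>R^*>J^*>0$ at $\mu=E_l$. Take $\psi=\varphi(\hat\mu)$. Because $J(\mu^*,N)-J^*=G^*y$, the function $\psi$ has the sign of $y$. Then

$$T=-(\varphi-\psi)(J-J^*)-\kappa y\psi. \tag{15}$$

Both $\varphi-\psi$ and $J-J^*$ have the sign of $\mu-\hat\mu$. Again $T\le0$, with equality only if $\mu=\mu^*$. This step uses only that $\varphi$ is increasing and vanishes at $\mu^*$.

We next check that trajectories stay in a compact set. Every term of $H$ is nonnegative, and the first diverges as $n\to\infty$, so $n$ is bounded. For $\mu\le E_0$ we have $V\dot n\ge P-r-\sum_lR_l$, which is positive at small $n$, so $n$ stays away from zero. The photon numbers are then bounded, because

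$$\frac d{dt}\Big(Vn+\sum_lN_l\Big)\le P-\sum_l\kappa_lN_l .$$

By LaSalle's invariance principle, each trajectory approaches a compact invariant set on which $\dot H=0$, hence $\mu=\mu^*$. On this set $\dot y_l=-\lambda_ly_l$, whose only solution bounded for all times is zero. We have proved the following statement.

**Theorem 1.** *Under condition (11), for every $P>0$, the function $H$ is nonincreasing and every solution of Eq. (2) with $n>0$ and $N_l\ge0$ converges to the generalized BE distribution (4). The final approach is exponential. At a given pump rate, it suffices that $0\le G_l^*\le G_l'^*$ or $G_l^*<0$ for each mode.*

Multistability, self-pulsing and chaos are therefore excluded. The criterion involves only the ground mode, even when another mode is the one selected, and it does not require any Knudsen number to be small.

As an example, take the quantum well of Ref. [8], with $m_c=0.059\,m_e$, $m_h=0.37\,m_e$ and $E_0-E_{gap}=56$ meV at 300 K. Equation (3) reaches $\mu=E_0+\ln2$ at $\nu\approx3.8$, where $f_c\approx0.80$ and $f_h\approx0.34$. Condition (11) becomes $g_0/\kappa_0\gtrsim7.5$, which includes the value $10$ used there.

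## III. Beyond the thermalized regime: steady emission or self-pulsing?

We now remove condition (11). The outcome depends on the symmetry of the bands.

### A. Equal masses

For undoped bands with equal masses, $f_c=f_h=f=\sigma[(\mu-E_l)/2]$. We keep the form (12), but take $\varphi=1-e^{-\Delta/2}$ and

$$B=2gf^*(1-f^*)(f^*+N).$$

With $u=(1-f^*)\varphi<1$, we have $f=f^*/(1-u)$. Inserting this into $S=g[f^2-f^{*2}+2N(f-f^*)]$ gives

$$S-B\varphi=gf^*u^2\left[\frac{f^*(3-2u)}{(1-u)^2}+\frac{2N}{1-u}\right],\qquad uS=gf^*u^2\left[\frac{f^*(2-u)}{(1-u)^2}+\frac{2N}{1-u}\right].$$

Hence $0\le S-B\varphi\le2(1-f^*)\varphi S$.

For $G^*=g(2f^*-1)\ge0$, the choice $\psi=G^*y/B$ satisfies $2(1-f^*)\psi\le2-1/f^*$. The identity in Eq. (14) then gives

$$T\le-(1/f^*-1)\,\varphi S-\lambda y\psi .$$

The rest of Section II D is unchanged.

**Theorem 2.** *For undoped bands with equal masses, the steady state attracts all solutions of Eq. (2), whatever the Knudsen numbers.*

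### B. Unequal masses

Any difference between the masses destroys this property, as we prove in Appendix A.

**Theorem 3.** *Consider the quantum well (3) with $m_c\ne m_h$, and let $\zeta>0$. There is an open set of two-mode cavities, pump rates and linear recombination rates with the following properties:*

1. *The excited mode clamps first. In the steady state, which is linearly stable, it carries more than a fraction $1-\zeta$ of the output flux.*
2. *Equation (2) also has an exponentially stable periodic solution, on which the ground mode carries more than a fraction $1-\zeta$ of the mean output flux.*

The mechanism is the following. The gain of the excited mode is a concave function of the gain of the ground mode. Oscillations of the ground mode therefore lower the mean gain of the excited mode and hold it at threshold. The excited mode then emits weak pulses, timed so that they sustain the oscillations.

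Periodic coexistence for abstract growth laws is the subject of Ref. [15]. Theorem 3 shows that Fermi-Dirac gain with spontaneous emission produces an attracting state of this kind. Thus the selection rule of Ref. [8] can fail dynamically in its own model, and condition (11) cannot simply be dropped.

The construction requires a very large $K_0$ and very weak spontaneous emission. We do not claim that existing devices meet these requirements, nor that the constant $1$ in Eq. (11) is optimal.

## IV. Intensity fluctuations without linearization

### A. Context

Equation (2) replaces averages of products by products of averages. Near threshold the photon number fluctuates as much as its mean, so this step needs justification. Birth-death master equations avoid it [6,17], but are mostly solved numerically or by truncation. The inequalities of Section II allow us to control them directly.

### B. Master equation

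Let $m=Vn$ and $N_l$ be integers. The rates are evaluated at the current density, with $R_l=0$ at $m=0$.

| Process | Jump | Rate |
|---|---|---|
| Pumping | $m\to m+1$ | $P=Vp$ |
| Recombination | $m\to m-1$ | $r=V\rho(n)$ |
| Emission | $(m,N_l)\to(m-1,N_l+1)$ | $R_l(N_l+1)$ |
| Absorption | $(m,N_l)\to(m+1,N_l-1)$ | $A_lN_l$ |
| Cavity loss | $N_l\to N_l-1$ | $\kappa_lN_l$ |

We assume $\rho(0)=0$ and $d\rho/dn\ge\gamma>0$, with polynomial growth of $d\rho/dn$. This includes the usual sum of monomolecular, radiative and Auger terms. The modes and their parameters are kept fixed as $V$ grows, and a single mode $j$ has the lowest clamping value.

Let $\bar n$ be the smaller of $n(\mu_{clp})$ and the solution of $\rho(n)=p$. A bar denotes a quantity evaluated at $\bar n$. We also define $\bar N=(P-\bar r)/\kappa_j$, which vanishes below threshold.

### C. Results

The following statement is proved in Appendix B.

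**Theorem 4.** *Assume condition (11), and let $p$ range over a compact interval of $(0,\infty)$, which may contain the threshold. There is a constant $C$, independent of $p$ and of $V\ge1$, such that in the stationary state:*

1. *$\langle(n-\bar n)^2\rangle\le C/V$.*
2. *For each $l\ne j$, the law of $N_l$ lies within total variation distance $C/\sqrt V$ of the thermal law with mean $N_l(\bar\mu)$ given by Eq. (4).*
3. *$\langle(N_j-\bar N)^2\rangle\le CV$.*

The generalized BE distribution thus fixes the whole photon statistics of each uncondensed mode, not only its mean. For the condensate, the third bound gives

$$g^{(2)}(0)=1+O(V/\bar N^2)\qquad\text{for }\bar N\gg\sqrt V. \tag{16}$$

Large fluctuations are therefore confined to photon numbers at most of order $\sqrt V$. This is the scale suggested by the Langevin approach, now established as an upper bound for the nonlinear multimode system.

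By contrast, on the cycle of Theorem 3, the time-averaged ratio $\langle N_0^2\rangle/\langle N_0\rangle^2$ stays above one as $V\to\infty$. We do not address noise-induced switching between that cycle and the steady state.

## V. Conclusion

We have shown that the generalized BE distribution of a semiconductor cavity is a global attractor when the ground mode has a Knudsen number at most one. The proof rests on the bound (8), which follows from Fermi statistics and charge neutrality alone. Under the same condition, the distribution emerges from the master equation with a controlled error.

Thermalization therefore has a qualitative consequence. A thermalized cavity always forgets its initial state, whereas a weakly thermalized laser with the same gain medium may settle on different modes according to its history.

It would be useful to find the largest Knudsen number for which convergence is guaranteed. Inhomogeneous pumping and carrier heating, which introduce several reservoir variables, are natural next steps.

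## Appendix A: Construction of the periodic state

Let $\alpha>\eta$ be the two numbers $\alpha_c,\alpha_h$.

**Choice of the excited mode.** Define

$$h(y)=\sigma(\alpha y)+\sigma(\eta y)-1,\qquad Q(y)=e^{\eta y}\,\frac{dh}{dy}.$$

Then $Q\to\eta$ as $y\to\infty$, and

$$\int_0^\infty(Q-\eta)e^{-\eta y}dy=h(\infty)-h(0)-1=0.$$

The function $Q$ is not constant, since $dh/dy$ is even and analytic. It therefore exceeds $\eta$ somewhere on $y>0$, and $dQ/dy<0$ at some $y_0>0$. Set

$$k(x)=h(y_0+x),\qquad v(x)=(1-e^{-\eta x})/\eta .$$

We have $dk/dv=e^{-\eta y_0}Q(y_0+x)$. Near $x=0$, $k$ is thus a positive, increasing and strictly concave function of $v$.

**Limiting equations.** Write $\nu=L+x$, $\Lambda=Vn_0$ and $X_l=\kappa_lN_l/\Lambda$. We choose the parameters as follows:

- For mode 0, $\epsilon_0=0$, so that $G_0=g_0(1-e^{-\alpha\nu}-e^{-\eta\nu})$. We take $g_0=e^{\eta L}/\eta$ and $\kappa_0=G_0|_{\nu=L}$.
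- For mode 1, $\epsilon_1=L-y_0$ and $\kappa_1=g_1q$, with $g_1$ and $q$ fixed below.
- For the carriers, $r=\Lambda\gamma\nu$ and $P=\Lambda(1+\gamma L)$.

The spontaneous emission terms in the rescaled equations are $O(1/\Lambda)$ at fixed $L$. As $L\to\infty$, we have $G_0-\kappa_0\to v$, $G_0/\kappa_0\to1$ and $G_1\to g_1k$. Letting $\Lambda\to\infty$ and then $L\to\infty$, Eq. (2) converges in $C^1$ on compact sets to

$$\dot x=1-\gamma x-X_0-\frac kqX_1,\qquad\dot X_0=vX_0,\qquad\dot X_1=g_1(k-q)X_1. \tag{A1}$$

**Unperturbed orbit.** The Toda-type energy [12]

$$\mathcal E=\int_0^xv\,dx+X_0-1-\ln X_0$$

obeys $\dot{\mathcal E}=-\gamma xv-(k/q)vX_1$. For $\gamma=X_1=0$, its small level sets are periodic orbits, of period $\Theta(\mathcal E)$.

The time average of $v$ on such an orbit is zero, since $\ln X_0$ is periodic. By Jensen's inequality, the average $\bar k(\mathcal E)$ of $k$ is smaller than $k(0)$. It also tends to $k(0)$ as $\mathcal E\to0$. Hence $d\bar k/d\mathcal E<0$ at some small $\mathcal E_0$. We set $q=\bar k(\mathcal E_0)$. The point $x_1$ where $k=q$ is then negative.

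Start each orbit on the section $\{x=0,\ X_0<1\}$, and define

$$Z(t)=\exp\Big[g_1\int_0^t(k-q)\,dt\Big],\qquad I(\mathcal E)=-\int_0^\Theta\frac kq\,vZ\,dt,\qquad D(\mathcal E)=\int_0^\Theta xv\,dt>0.$$

On the orbit $\mathcal E_0$, $Z$ is periodic and $x$ rises and falls once per period. So $Z$ has a single maximum, at the downward crossing of $x_1$. As $g_1\to\infty$ it concentrates there, and $I/\int_0^\Theta Z\,dt\to-v(x_1)>0$. We fix $g_1$ large enough that $I(\mathcal E_0)>0$.

**Return map.** Put $X_1=\gamma e^z$. The return map to the section is smooth in $(\mathcal E,z,\gamma)$ and reads

$$\mathcal E^+=\mathcal E+\gamma(e^zI-D)+O(\gamma^2),\qquad z^+=z+g_1\Theta(\bar k-q)+O(\gamma).$$

At $\gamma=0$, the equations $(\mathcal E^+-\mathcal E)/\gamma=0$ and $z^+-z=0$ are solved by $\mathcal E=\mathcal E_0$ and $e^z=D/I$. Their Jacobian determinant there is $-Dw\ne0$, where $w=g_1\Theta\,d\bar k/d\mathcal E<0$. The implicit function theorem gives a fixed point for small $\gamma>0$.

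The derivative of the map at this point is

$$\begin{pmatrix}1+O(\gamma)&\gamma D+O(\gamma^2)\\ w+O(\gamma)&1+O(\gamma)\end{pmatrix}.$$

Its discriminant $4\gamma Dw+O(\gamma^2)$ is negative, so the two multipliers are complex conjugates. In the coordinates $(x,\ln X_0,\ln X_1)$, the divergence of Eq. (A1) is $-\gamma-(X_1/q)\,dk/dx<0$. By Liouville's formula, the product of the multipliers is less than one. The cycle is therefore exponentially stable. On it, $X_1=O(\gamma)$ and the mean of $X_0$ is $1+O(\gamma)$.

**Return to the full equations.** An exponentially stable cycle persists under $C^1$-small perturbations. We choose $\gamma$ small, then $L$ large, then $\Lambda$ large. The cycle then exists for Eq. (2) and for all nearby parameters, including $\epsilon_0>0$. This proves property 2.

Mode 0 clamps at $x=0$, and mode 1 near $x_1<0$. Thus $N_0^*\le N_0(\mu_{clp,1})$ is bounded independently of $\Lambda$, while the total steady output exceeds $\Lambda$. Together with Eq. (5), this proves property 1.

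## Appendix B: Bounds for the master equation

Throughout, $C$ denotes constants independent of $p$ and $V$. The quantities $\varphi$ and $c_l$ now refer to $\bar\mu$ in place of $\mu^*$. The inequalities of Section II C hold for any reference point, and $\bar\mu\le E_0+\ln2$.

**Tails.** The total number $M=m+\sum_lN_l$ increases at rate $P$. It decreases at the rate

$$\Gamma=r+\sum_l\kappa_lN_l\ge\gamma_0M,\qquad\gamma_0=\min(\gamma,\min_l\kappa_l).$$

Coupling with a linear immigration-death process shows that the irreducible chain has a unique stationary law. Under this law, $M$ is stochastically dominated by a Poisson variable of mean $P/\gamma_0$.

Consequently, the generator $\mathcal L$ satisfies $\langle\mathcal LF\rangle=0$ for every polynomially bounded $F$. For a large enough constant $b$, the event $M>bV$ contributes to polynomial averages only terms exponentially small in $V$.

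**Exact relations.** We take successively $F=M$, $F=N_l$ and $F=\sum_{i=1}^{N_j}1/i$. The last choice gives $\mathcal LF=R_j-(A_j+\kappa_j)\mathbf 1_{N_j>0}\ge G_j-\kappa_j$. Hence

$$\langle\Gamma\rangle=P,\qquad\langle(\kappa_l-G_l)N_l\rangle=\langle R_l\rangle\le g_l,\qquad\langle G_j\rangle\le\kappa_j. \tag{B1}$$

Define the truncated function $\tilde\varphi=\max(\varphi,-\varphi_0)$, with $\varphi_0=2g_j/G_j'(\mu_{clp})$. Equation (6) gives $n''/n'=s_c\theta_c^2+s_h\theta_h^2\ge-1$, so $d\varphi/dn=e^{\bar\mu-\mu}/n'$ is nonincreasing. Thus $\tilde\varphi$ is bounded and Lipschitz in $n$, uniformly in $p$.

Taking $F$ with $F(m)-F(m-1)=\tilde\varphi(m)$, we obtain

$$\Big\langle\tilde\varphi\Big(r+\sum_lJ_l-P\Big)\Big\rangle=\Big\langle\Big(P+\sum_lA_lN_l\Big)[\tilde\varphi(m+1)-\tilde\varphi(m)]\Big\rangle\le C. \tag{B2}$$

The bound holds because the increment is at most $C/V$ and $\sum_l\kappa_l\langle N_l\rangle\le P$.

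**Carrier density.** For each mode we choose a constant $d_l\in[0,1]$ such that, at every density,

$$\tilde\varphi\,G_l+d_l(\kappa_l-G_l)\ge0. \tag{B3}$$

- If $\bar G_l\le0$, take $d_l=\varphi(E_l)$. Then $(\tilde\varphi-d_l)G_l\ge0$, which implies Eq. (B3).
- If $\bar G_l>0$, take $d_l=c_l$. Equation (9) for the gain gives
$$\varphi G_l-c_l(G_l-\bar G_l)\ge(1-c_l)\,\varphi\,(G_l-\bar G_l)\ge0 .$$
Since $\kappa_l\ge\bar G_l$, Eq. (B3) holds with $\varphi$ in place of $\tilde\varphi$. Where the two differ, we have $\varphi<\tilde\varphi<0$. There, the replacement increases the left side if $G_l>0$, and both terms are nonnegative if $G_l\le0$.

Insert $P=\bar r+\kappa_j\bar N$ and $J_l=R_l+G_lN_l$ in Eq. (B2), and add $d_l$ times the second relation of Eq. (B1) for each mode. Using Eq. (B3) and the boundedness of $\tilde\varphi R_l$, we find

$$\langle\tilde\varphi\,(r-\bar r)\rangle\le\kappa_j\bar N\langle\tilde\varphi\rangle+C.$$

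If $\bar N>0$, then $\bar G_j=\kappa_j$. Equation (9) and the bound $G_j-\kappa_j\ge-2g_j$ give $G_j-\kappa_j\ge\bar G_j'\tilde\varphi$, so $\langle\tilde\varphi\rangle\le0$ by Eq. (B1). In all cases, therefore,

$$\langle\tilde\varphi\,(\rho-\bar\rho)\rangle\le C/V .$$

The averaged quantity is nonnegative, and for $n\le b$ it exceeds a positive constant times $(n-\bar n)^2$. The tail estimate completes the proof of the first bound.

**Uncondensed modes.** Fix $l\ne j$ and let $\pi_i$ be the probability that $N_l=i$. The balance of probability between $i$ and $i+1$ reads

$$\langle R_l\mathbf 1_{N_l=i}\rangle=\langle(A_l+\kappa_l)\mathbf 1_{N_l=i+1}\rangle .$$

Thus $\pi_{i+1}=\xi\pi_i+\varepsilon_i$, where $\xi=\bar R_l/(\bar A_l+\kappa_l)$ is uniformly smaller than one, and

$$\sum_i|\varepsilon_i|\le\frac{\langle|R_l-\bar R_l|+|A_l-\bar A_l|\rangle}{\kappa_l}\le C\langle|n-\bar n|\rangle\le\frac C{\sqrt V}.$$

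Solving the recursion gives $\sum_i|\pi_i-\pi_0\xi^i|\le C/\sqrt V$. Normalization then gives $|\pi_0-(1-\xi)|\le C/\sqrt V$. Since $\xi/(1-\xi)=N_l(\bar\mu)$, the second bound follows.

We also need moments. The margin $\bar\lambda_l=\kappa_l-\bar G_l$ is uniformly positive. By Chebyshev's inequality and the first bound, the event $\Omega=\{G_l-\bar G_l>\bar\lambda_l/2\}$ has probability at most $C/V$. Equation (B1) and the tail estimate give

$$\tfrac12\bar\lambda_l\langle N_l\rangle\le g_l+2g_l\langle N_l\mathbf 1_\Omega\rangle\le C,\qquad\langle N_l^2\rangle\le bV\langle N_l\rangle+C\le CV.$$

**Condensate.** Write $Y=N_j-\bar N$ and

$$M-V\bar n-\bar N=Y+U_1,\qquad\Gamma-P=\kappa_jY+U_2,$$

where

$$U_1=V(n-\bar n)+\sum_{l\ne j}N_l,\qquad U_2=r-\bar r+\sum_{l\ne j}\kappa_lN_l .$$

The preceding estimates give $\langle U_1^2\rangle\le CV$ and $\langle U_2^2\rangle\le CV$. Stationarity of $F=(M-V\bar n-\bar N)^2$, together with $\langle\Gamma\rangle=P$, yields

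$$\langle(Y+U_1)(\kappa_jY+U_2)\rangle=P .$$

By the Cauchy-Schwarz inequality, $\kappa_j\langle Y^2\rangle\le CV+C\sqrt{V\langle Y^2\rangle}$. Hence $\langle Y^2\rangle\le CV$, which is the third bound.

## References

[1] P. Würfel, J. Phys. C **15**, 3967 (1982).

[2] J. Klaers, J. Schmitt, F. Vewinger and M. Weitz, Nature **468**, 545 (2010).

[3] S. Barland *et al.*, Opt. Express **29**, 8368 (2021).

[4] R. C. Schofield *et al.*, *Bose-Einstein condensation of light in a semiconductor quantum well microcavity*, arXiv:2306.15314.

[5] M. Pieczarka *et al.*, *Bose-Einstein condensation of photons in a vertical-cavity surface-emitting laser*, arXiv:2307.00081.

[6] P. Kirton and J. Keeling, Phys. Rev. Lett. **111**, 100404 (2013); Phys. Rev. A **91**, 033826 (2015).

[7] J.-P. Martikainen, M. O. J. Heikkinen and P. Törmä, Phys. Rev. A **90**, 053604 (2014).

[8] A. Loirette-Pelous and J.-J. Greffet, *Photon Bose-Einstein condensation and lasing in semiconductor cavities*, arXiv:2301.13073.

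[9] *Photon Bose-Einstein condensation in semiconductors: a quantum kinetic theory*, arXiv:2509.05062.

[10] T. Ackemann, *Laser light supersolids*, arXiv:2612.24205.

[11] M. Janning, R. Kramer, A. Abouelela, M. Turaev, J. Kroha and S. Ray, arXiv:2603.21927.

[12] G. L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985); C. Mayol, R. Toral and C. R. Mirasso, *Lyapunov potential description for laser dynamics*, arXiv:cond-mat/9905423.

[13] S. B. Hsu, SIAM J. Appl. Math. **34**, 760 (1978).

[14] G. S. K. Wolkowicz and Z. Lu, SIAM J. Appl. Math. **52**, 222 (1992); see also T. Sari, arXiv:1005.3611.

[15] *A counterexample to competitive exclusion in a chemostat with unequal removal rates*, arXiv:2612.45542.

[16] F. Bach, *Self-concordant analysis for logistic regression*, Electron. J. Stat. **4**, 384 (2010).

[17] P. R. Rice and H. J. Carmichael, Phys. Rev. A **50**, 4318 (1994).
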